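# A SHORT PROOF OF THE EXEL–PARDO THEOREMS ON TIGHT GROUPOIDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel and Pardo found conditions on an inverse semigroup which make its tight groupoid Hausdorff, essentially principal, minimal and locally contracting, and hence make the reduced C\*-algebra simple and purely infinite. We give a short, self-contained proof. The groupoid criteria are read off from one lemma on open sets. The C\*-algebraic theorem is obtained directly from a compression performed inside the semigroup.

## 1. Introduction

This note returns to the work of Exel and Pardo [9] on the tight groupoid $\mathcal G$ of an inverse semigroup $\mathcal S$, an object introduced in [7]. They gave algebraic conditions on $\mathcal S$, called (a)–(d) below, which govern whether $\mathcal G$ is:

- Hausdorff ([9: 3.16], our 3.5),
- essentially principal ([9: 4.10, 4.11], our 4.3 and 4.4),
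- minimal ([9: 5.5], our 5.1),
- locally contracting ([9: 6.5, 6.6], our 5.4).

Their concluding theorem ([9: 6.8], our 6.3) derives from these conditions the ideal intersection property, simplicity and pure infiniteness of $C^*_{\rm red}(\mathcal G)$. We reprove all of these results, with every converse given in [9].

The proof of the concluding theorem in [9] first translates (a)–(d) into properties of $\mathcal G$, and then invokes general theorems on étale groupoids from [8] and [1]. Our main point is that this detour is unnecessary. Condition (b) says, almost verbatim, that each $s\in\mathcal S$ can be compressed by a small idempotent $f$ so that $fsf$ is $0$ or $f$. A Neumann series then turns any nonzero element of the C\*-algebra into the projection associated with some $f$, and all three conclusions follow. We need no uniqueness theorem, Baire category argument or Cuntz comparison.

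The groupoid criteria also become short. They rest on the fact that every nonempty open set of tight filters contains all the tight filters through some nonzero idempotent. Apart from the construction of $\mathcal G$, recalled in Section 3, we use only textbook facts.

The statements themselves are not new. Steinberg [12] independently obtained results overlapping with the first three criteria. Bardadyn, Kwaśniewski and McKee [2] extended the concluding theorem to twisted Banach algebras, weakening (b) and dropping countability, again by way of the groupoid. Brown, Clark and Sierakowski [3] treat pure infiniteness for ample groupoids through the conditional expectation and Cuntz comparison. The origins of the individual ideas are indicated where they are used.

## 2. Tight filters

In this section we prove the one lemma about the tight spectrum that we need. Throughout, $\mathcal S\neq\{0\}$ is an inverse semigroup with zero and $\mathcal E$ is its semilattice of idempotents, with $e\le f$ when $e=ef$. Idempotents are *orthogonal* if their product is zero.

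**2.1. Definition.** A set $C\subseteq\mathcal E$ is an *outer cover* for $J\subseteq \mathcal E$ if no nonzero member of $J$ is orthogonal to all members of $C$. It is a *cover* if in addition $C\subseteq J$. An (outer) cover for an idempotent $e$ is one for $\{f:f\le e\}$.

A *filter* is a nonempty, upward closed subset of $\mathcal E\setminus\{0\}$ which is closed under products. An *ultrafilter* is a maximal filter.

**2.2. Definition.** A filter $\xi$ is *tight* if, for every $e\in\xi$ and every finite $Y\subseteq\mathcal E\setminus\xi$, some nonzero $f\le e$ is orthogonal to all members of $Y$.

This is the cover-to-join form of tightness (see [6], [11]). The definition in [7] and [9] asks instead that, for finite $P\subseteq\xi$ and $Y\subseteq\mathcal E\setminus\xi$, the filter $\xi$ meet every finite cover $Z$ of
$$\mathcal E^{P,Y}=\{f: f\le p \text{ for all } p\in P,\ fy=0\text{ for all } y\in Y\}.$$
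The two definitions agree. If 2.2 fails for $e$ and $Y$, then $Z=\emptyset$ covers $\mathcal E^{\{e\},Y}=\{0\}$. If 2.2 holds and $Z$ misses $\xi$, apply it to $Y\cup Z$ and an $e\in\xi$ below all members of $P$ to see that $Z$ is not a cover.

Let $X\subseteq\{0,1\}^{\mathcal E}$ be the space of tight filters. For $e\in\mathcal E$ and $J\subseteq\mathcal E$, put
$$D_e=\{\xi\in X:e\in\xi\},\qquad D(J)=\bigcup_{e\in J}D_e .$$
Then $D_e\cap D_f=D_{ef}$, and the sets $D_e\setminus D(Y)$, with $Y$ finite, form a base for $X$. If a subset of $\mathcal E$ containing $e$ fails to be a tight filter, finitely many coordinates witness the failure. So $D_e$ is closed in $\{0,1\}^{\mathcal E}$, and is therefore a compact open subset of $X$.

**2.3. Lemma.**

(i) *Every ultrafilter $\xi$ is tight, and the $D_f$ with $f\in\xi$ form a neighborhood base at $\xi$. If $e\ne0$, then $D_e$ contains an ultrafilter.*

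(ii) *Every nonempty open subset of $D_e$ contains some $D_f$ with $0\neq f\le e$.*

(iii) *A finite set $C$ is an outer cover for $e$ if and only if $D_e\subseteq D(C)$. Hence, for any $J\subseteq\mathcal E$, one has $D_e\subseteq D(J)$ if and only if $J$ contains a finite outer cover for $e$.*

*Proof.* (i) Each $y\notin\xi$ is orthogonal to a member of $\xi$. Otherwise the idempotents above the products $gy$, for $g\in\xi$, would form a larger filter. Given $e\in\xi$ and a finite $Y\subseteq\mathcal E\setminus\xi$, multiply $e$ by one such member for each $y\in Y$. The product $f$ lies in $\xi$, is below $e$ and is orthogonal to $Y$. So $\xi$ is tight and $\xi\in D_f\subseteq D_e\setminus D(Y)$. The last assertion is Zorn's Lemma.

(ii) The open set contains a nonempty set $D_g\setminus D(Y)$ with $g\le e$. Apply 2.2 to one of its points.

(iii) By (i) and (ii), the open set $D_e\setminus D(C)$ is nonempty exactly when some nonzero $f\le e$ is orthogonal to all members of $C$. The second assertion follows by compactness of $D_e$. $\square$

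Parts (i) and (ii) amount to Exel's description of $X$ as the closure of the set of ultrafilters [7: Section 12].

## 3. The tight groupoid

Here we recall the construction of $\mathcal G$ from [7] and decide when it is Hausdorff. The formula $\theta_s(\xi)=\{e:s^*es\in\xi\}$ defines homeomorphisms $\theta_s:D_{s^*s}\to D_{ss^*}$, with $\theta_s\theta_t=\theta_{st}$ and with $\theta_e$ the identity of $D_e$. Taking the range of $\theta_{sf}$ gives
$$\theta_s(D_f\cap D_{s^*s})=D_{sfs^*}.\tag{3.1}$$
For idempotents $f$ and $g$ we have $(gsf)(gsf)^*=g\,sfs^*$, so
$$gsf=0\iff g\,sfs^*=0\iff D_g\cap D_{sfs^*}=\emptyset.\tag{3.2}$$

The groupoid $\mathcal G$ consists of the germs $[s,\xi]$ with $\xi\in D_{s^*s}$, where $[s,\xi]=[t,\xi]$ when $se=te$ for some $e\in\xi$. Source, range and product are
$$d[s,\xi]=\xi,\qquad r[s,\xi]=\theta_s(\xi),\qquad [s,\theta_t(\xi)][t,\xi]=[st,\xi].$$
The units are the germs of idempotents, and we identify them with the points of $X$. The groupoid is étale. It is covered by the open bisections $\Theta_s=\{[s,\xi]:\xi\in D_{s^*s}\}$, and $d$ maps $\Theta_s$ homeomorphically onto $D_{s^*s}$.

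**3.3. Definition.** An idempotent $e$ is *fixed* under $s$ if $se=e$. Let $J_s$ be the set of these idempotents, and put
$$\operatorname{Triv}(s)=D(J_s),\qquad \operatorname{Fix}(s)=\{\xi\in D_{s^*s}:\theta_s(\xi)=\xi\}.$$

The set $J_s$ is downward closed, and its members lie below $s^*s$. For $\xi\in D_{s^*s}$ we have
$$[s,\xi]\in X\iff \xi\in\operatorname{Triv}(s).\tag{3.4}$$
Indeed, if $sg=eg$ with $e,g\in\xi$, then $eg\in\xi\cap J_s$. Conversely, $e\in\xi\cap J_s$ gives $[s,\xi]=[e,\xi]$.

**3.5. Theorem.** *The groupoid $\mathcal G$ is Hausdorff if and only if every $\operatorname{Triv}(s)$ is compact, and this holds if and only if:*

**(a)** *for every $s\in\mathcal S$, the set $J_s$ has a finite cover.*

*Proof.* We have $X=\{\gamma:\gamma=d(\gamma)\}$, and the diagonal of $\mathcal G\times\mathcal G$ consists of the pairs $(\gamma,\gamma')$ with $d(\gamma)=d(\gamma')$ and $\gamma'\gamma^{-1}\in X$. So $\mathcal G$ is Hausdorff exactly when $X$ is closed in $\mathcal G$.

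Closedness may be tested on the open sets $\Theta_s$. By (3.4) it means that each $\operatorname{Triv}(s)$ is closed in $D_{s^*s}$, that is, compact. Finally, $D(J_s)$ is compact exactly when it equals $D(C)$ for a finite $C\subseteq J_s$. By 2.3(iii), this says that $C$ covers $J_s$. $\square$

For the corresponding criterion for general actions, see [9: 3.15] and [12].

## 4. Fixed points

We next compare the fixed points of $\theta$ with the isotropy of $\mathcal G$.

**4.1. Definition.**

1. An idempotent $e\le s^*s$ is *weakly fixed* under $s$ if $f\,sfs^*\ne0$ for every nonzero $f\le e$. By (3.2), it is equivalent to ask that $fsf\neq0$ for every such $f$.
2. The action $\theta$ is *topologically free* if the interior of $\operatorname{Fix}(s)$ is contained in $\operatorname{Triv}(s)$ for every $s$.
3. The groupoid $\mathcal G$ is *essentially principal* if the interior of its isotropy $\{\gamma:d(\gamma)=r(\gamma)\}$ is $X$.

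The relevant algebraic condition is:

**(b)** for every $s\in\mathcal S$, each idempotent weakly fixed under $s$ has a finite cover consisting of idempotents fixed under $s$.

**4.2. Lemma.** *An idempotent $e\le s^*s$ is weakly fixed under $s$ if and only if $D_e\subseteq\operatorname{Fix}(s)$.*

*Proof.* For $f\le e$, equations (3.1) and (3.2) show that $fsf=0$ exactly when $D_f\cap\theta_s(D_f)=\emptyset$. If $D_e\subseteq \operatorname{Fix}(s)$, this forces $f=0$. If instead $\theta_s$ moves a point of $D_e$, that point has an open neighborhood $U\subseteq D_e$ disjoint from $\theta_s(U)$. By 2.3(ii), $U$ contains some $D_f$ with $0\ne f\le e$. $\square$

**4.3. Theorem.** *Consider the following statements:*

(i) *$\mathcal G$ is essentially principal;*

(ii) *$\theta$ is topologically free;*

(iii) *condition (b) holds;*

(iv) *for every $s$, each ultrafilter in the interior of $\operatorname{Fix}(s)$ belongs to $\operatorname{Triv}(s)$.*

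*Then* (i)$\Leftrightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv). *All four are equivalent if (a) holds, or if every tight filter is an ultrafilter.*

*Proof.* Under the homeomorphism $d:\Theta_s\to D_{s^*s}$, the isotropy corresponds to $\operatorname{Fix}(s)$ and the units correspond to $\operatorname{Triv}(s)$. This gives (i)$\Leftrightarrow$(ii).

An outer cover $C\subseteq J_s$ for $e$ yields the cover $Ce\subseteq J_s$. So, by 2.3(iii) and 4.2, condition (b) says that
$$D_e\subseteq\operatorname{Fix}(s)\ \Longrightarrow\ D_e\subseteq\operatorname{Triv}(s)\qquad(e\le s^*s).$$
This follows from (ii) because $D_e$ is open, and it implies (iv) by 2.3(i).

If every tight filter is an ultrafilter, then (iv) is (ii). If (a) holds, then $\operatorname{int}\operatorname{Fix}(s)\setminus\operatorname{Triv}(s)$ is open by 3.5. Under (iv) this set contains no ultrafilter, so it is empty by 2.3(i) and (ii). $\square$

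Together with 3.5, this gives:

**4.4. Corollary.** *The groupoid $\mathcal G$ is Hausdorff and essentially principal if and only if (a) and (b) hold.*

Kwaśniewski and Mundey [10] have shown that (b) alone does not make $\mathcal G$ essentially principal.

## 5. Minimality and local contractiveness

The two remaining properties are again translations by means of 2.3. A set $U\subseteq X$ is *invariant* if $\theta_s(U\cap D_{s^*s})\subseteq U$ for all $s$. Equivalently, $d(\gamma)\in U$ implies $r(\gamma)\in U$ for all $\gamma\in\mathcal G$. Irreducibility of $\theta$ and minimality of $\mathcal G$ therefore both mean that $\emptyset$ and $X$ are the only open invariant sets.

**5.1. Theorem.** *The groupoid $\mathcal G$ is minimal if and only if:*

**(c)** *for all nonzero $e,f\in\mathcal E$, there are $s_1,\dots,s_n\in\mathcal S$ such that $\{s_ifs_i^*\}_{i\le n}$ is an outer cover for $e$.*

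*Proof.* By (3.1), the smallest invariant set containing $D_f$ is the open set $O_f=\bigcup_sD_{sfs^*}$. By 2.3(ii), minimality means that $O_f=X$ for every $f\neq0$, that is, $D_e\subseteq O_f$ for all nonzero $e$ and $f$. By 2.3(iii), this is (c). $\square$

**5.2. Definition.** The semigroup $\mathcal S$ is *locally contracting* if:

**(d)** for every nonzero $e\in\mathcal E$, there are $s\in\mathcal S$ and $F=\{f_0,\dots,f_n\}\subseteq\mathcal E$ such that, for all $i$, one has $0\ne f_i\le es^*s$, the set $F$ is an outer cover for $sf_is^*$, and $f_0sf_i=0$.

The action $\theta$ is *locally contracting* if every nonempty open $U\subseteq X$ contains an open set $V$ such that, for some $s$,
$$\overline V\subseteq D_{s^*s}\quad\text{and}\quad\theta_s(\overline V)\subsetneq V.$$
The groupoid $\mathcal G$ is *locally contracting* [1] if the same holds with $\theta_s$ replaced by the partial homeomorphism induced by some open bisection.

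**5.3. Lemma.** *Condition (d) holds if and only if, for every nonzero $e\in\mathcal E$, there are $s\in\mathcal S$ and a finite set $F$ of idempotents below $es^*s$ such that $\theta_s(D(F))\subsetneq D(F)$.*

*Proof.* By 2.3(iii), (3.1) and (3.2), the last two requirements in (d) say that $\theta_s(D(F))\subseteq D(F)\setminus D_{f_0}$. This gives a proper inclusion, since $D_{f_0}\neq\emptyset$.

Conversely, suppose the inclusion is proper. The set $D(F)\setminus\theta_s(D(F))$ is nonempty and open, so it contains some $D_{f_0}$ with $0\neq f_0\le es^*s$. Add $f_0$ to $F$ and discard $0$ if it is present. Neither step changes $D(F)$. $\square$

**5.4. Theorem.** *If $\mathcal S$ is locally contracting, then so is $\theta$. If $\theta$ is locally contracting, then so is $\mathcal G$. The first implication can be reversed when every tight filter is an ultrafilter.*

*Proof.* A nonempty open set contains some $D_e$ with $e\neq0$, and we may take for $V$ the compact open set $D(F)$ given by 5.3. For the second implication, use the bisection $\Theta_s$.

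For the converse, let $V$ and $s$ correspond to $U=D_e$, so that $V\subseteq D_{es^*s}$. The set $K=\theta_s(\overline V)$ is compact, and there is a point $\xi\in V\setminus K$. By 2.3(i), the compact set $K\cup\{\xi\}$ is covered by finitely many sets $D_f\subseteq V$ with $f\le es^*s$. Their union $W$ satisfies $\theta_s(W)\subseteq K\subsetneq W$, so 5.3 applies. $\square$

## 6. Simplicity and pure infiniteness

We now prove the C\*-algebraic theorem directly; Theorems 4.3, 5.1 and 5.4 will not be used. Assume (a), so that $\mathcal G$ is Hausdorff. By definition, $A=C^*_{\rm red}(\mathcal G)$ is the closure of $C_c(\mathcal G)$ acting on $\ell^2(\mathcal G)$ by
$$h\,\delta_\gamma=\sum_{d(\gamma')=r(\gamma)}h(\gamma')\,\delta_{\gamma'\gamma}.$$
It contains $C_0(X)$ and preserves each subspace $\ell^2(d^{-1}(\xi))$.

Let $v_s$ be the characteristic function of $\Theta_s$, and write $p_e=v_e=1_{D_e}$. Then
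$$v_sv_t=v_{st},\qquad v_s^*=v_{s^*},\qquad v_0=0.$$
The $v_s$ span a dense subspace of $A$. Indeed, a partition of unity writes each $h\in C_c(\mathcal G)$ as a finite sum of terms $v_sg$ with $g\in C_c(X)$, and the $p_e$ span a dense subspace of $C_0(X)$ by Stone–Weierstrass.

For $a\in A$ and $\xi\in X$, put
$$\hat a(\xi)=\langle a\delta_\xi,\delta_\xi\rangle .$$
The vector $v_s\delta_\xi$ is $\delta_{[s,\xi]}$ if $\xi\in D_{s^*s}$, and is zero otherwise. So, by (3.4), $\hat v_s$ is the characteristic function of $\operatorname{Triv}(s)$, a compact open set by 3.5. Since $|\hat a(\xi)|\le\|a\|$, uniform approximation shows that $\hat a$ is continuous for every $a\in A$.

The next lemma is the only place where (b) enters.

**6.1. Lemma.** *Assume (b). Given a finite set $\Sigma\subseteq\mathcal S$ and a nonzero $e\in\mathcal E$, there is a nonzero $f\le e$ such that $fsf\in\{0,f\}$ for all $s\in\Sigma$.*

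*Proof.* The property $fsf\in\{0,f\}$ passes from $f$ to smaller idempotents, so by induction it suffices to treat a single $s$. Put $g=es^*s$.

- If $g=0$, then $se=sg=0$, and we take $f=e$.
- If $g$ is not weakly fixed, then by definition $fsf=0$ for some nonzero $f\le g$.
- If $g$ is nonzero and weakly fixed, the cover given by (b) has a nonzero member $f\le g$. Since $sf=f$, we have $fsf=f$. $\square$

**6.2. Proposition.** *Assume (a) and (b). For every nonzero $a\in A$, there are $x,y\in A$ and a nonzero $f\in\mathcal E$ such that $xay=p_f$.*

*Proof.* Some matrix entry of $a$ is nonzero. Its two indices have the same source, so it has the form
$$\langle a\delta_{[s,\xi]},\delta_{[t,\xi]}\rangle=\langle v_t^*av_s\delta_\xi,\delta_\xi\rangle .$$
Replacing $a$ by a scalar multiple of $v_t^*av_s$, we may assume that $\hat a(\xi)=3$. By continuity and 2.3(ii), there is a nonzero $e$ with $|\hat a|>2$ on $D_e$.

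Choose a finite linear combination $b$ of the $v_s$ with $\|a-b\|<1$. By 6.1, there are a nonzero $f\le e$ and a scalar $\lambda$ such that $p_fbp_f=\lambda p_f$. For any $\eta\in D_f$ we have $p_f\delta_\eta=\delta_\eta$, so $\lambda=\hat b(\eta)$ and hence $|\lambda|>1$. Thus
$$\|p_fap_f-\lambda p_f\|<1<|\lambda| ,$$
and $p_fap_f$ has an inverse $x$ in the unital algebra $p_fAp_f$. Then $xap_f=p_f$. $\square$

Compressing an approximant to a scalar and then inverting is an idea of Cuntz [5]. Groupoid versions of the compression appear in [1], [3], [2] and, for Steinberg algebras, in [12]. The closest argument we know is that of Chung and Du [4: Proposition 5.10], who invert in a corner for principal ample groupoids. The weak form of (b) used in 6.1 was isolated in [2]. The shortcut here is that 6.1 supplies the compression from the multiplication of $\mathcal S$ alone.

Recall that a simple C\*-algebra is *purely infinite* if every nonzero hereditary subalgebra contains an infinite projection.

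**6.3. Theorem.** *Let $\mathcal S$ be an inverse semigroup with zero, not necessarily countable, and let $A=C^*_{\rm red}(\mathcal G)$.*

(i) *If (a) and (b) hold, every nonzero ideal of $A$ has nonzero intersection with $C_0(X)$.*

(ii) *If (a), (b) and (c) hold, $A$ is simple.*

(iii) *If (a), (b), (c) and (d) hold, $A$ is simple and purely infinite.*

*Proof.* (i) By 6.2, a nonzero ideal $I$ contains $p_f$ for some $f\neq0$.

(ii) Let $I$ be a nonzero closed ideal, with $p_f\in I$ as in (i). Then $I$ contains every $p_{sfs^*}=v_sp_fv_s^*$. Given $e\ne0$, condition (c) and 2.3(iii) provide $s_1,\dots,s_n$ with
$$\prod_{i=1}^n\big(p_e-p_e\,p_{s_ifs_i^*}\big)=0 .$$
Reducing modulo $I$ gives $p_e\in I$. Hence $v_s=v_sp_{s^*s}\in I$ for all $s$, and $I=A$.

(iii) We first show that $p_e$ is infinite whenever $e\ne0$. Take $s$ and $F$ from 5.3, and put $q=1_{D(F)}\le p_e$ and $u=v_sq$. Then $u^*u=q$, while $uu^*=1_{\theta_s(D(F))}$ is a proper subprojection of $q$. So $u+p_e-q$ is a non-unitary isometry in $p_eAp_e$.

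Now let $B$ be a nonzero hereditary subalgebra of $A$, and let $a\in B$ be positive and nonzero. Write $xay=p_f$ as in 6.2, and put $c=ayp_f$. Since $xc=p_f$, we have $p_f\le\|x\|^2c^*c$, so $c^*c$ is invertible in $p_fAp_f$. The element $w=c(c^*c)^{-1/2}$ satisfies
$$w^*w=p_f,\qquad ww^*\in aAa\subseteq B.$$
Thus $ww^*$ is a projection in $B$ equivalent to $p_f$, and is therefore infinite. $\square$
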